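\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\let\Re\undefined
\let\Im\undefined
\DeclareMathOperator{\Re}{\mathrm{Re}}
\DeclareMathOperator{\Im}{\mathrm{Im}}
\DeclareMathOperator{\area}{\mathrm{area}}
\DeclareMathOperator{\dist}{\mathrm{dist}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}

\begin{document}

\title[Beurling's shove theorem]{Circularly symmetric domains, Beurling's shove theorem and harmonic majorants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the radial rearrangement of a circularly symmetric subdomain of the unit disk never decreases the harmonic measure of the unit circle at the origin. This extension of Beurling's shove theorem was conjectured by Pruss. We also prove a conjecture of Matheson and Pruss in a strengthened form: every plane domain of finite area can be replaced by a circularly symmetric domain, starlike of order $1/2$, without increasing the area and without decreasing the least harmonic majorant at the origin of any radial subharmonic function. Both proofs rest on a shove lemma, which turns monotonicity in the angular direction into an inequality in the radial direction. A third conjecture, which would have implied the other two, is shown to be false.
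\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

Beurling's shove theorem \cite{Be33} concerns the unit disk $\DD$ with finitely many slits along $[-1,0)$. It says that the harmonic measure at $0$ of the unit circle $\TT$ does not decrease if the slits are replaced by a single slit $[-1,-a]$ of the same total logarithmic length. Pruss \cite{Pr99} showed that the slits may be thickened to polar rectangles centred on the negative axis, provided that these all have the same angular width. For other extensions, see \cite{BS00,EH89} and the survey \cite{Be01}.

The shove is an instance of the \emph{radial rearrangement} of Marcus \cite{Ma64}. All domains in this paper contain $0$. For a domain $\Omega$, the rearrangement is
\[
\Omega^\star:=\{re^{i\theta}:0\le r<R_\Omega(\theta)\},
\qquad
R_\Omega(\theta):=\epsilon\exp\Bigl(\int_\epsilon^\infty 1_\Omega(re^{i\theta})\,\frac{dr}{r}\Bigr),
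\]
where $\epsilon>0$ is any number with $\epsilon\DD\subset\Omega$. We write $\omega_\Omega$ for the harmonic measure of $\Omega$ at $0$. Let $\mathcal F$ be the class of continuous increasing functions $\Phi:[0,\infty)\to[0,\infty)$ such that $\Phi(e^s)$ is convex in $s$. For $\Phi\in\mathcal F$, let $\Gamma_\Phi(\Omega)$ be the value at $0$ of the least harmonic majorant of $\Phi(|w|)$ on $\Omega$ (or $\infty$, if there is none). The following three conjectures are discussed by Pruss in \cite{Pr99}, the last going back to his work with Matheson \cite{MP96}. The labels and the wording are ours.
\begin{enumerate}
\item[(P1)] If $\Omega\subset\DD$ is circularly symmetric, then $\omega_\Omega(\TT)\le\omega_{\Omega^\star}(\TT)$.
\item[(P2)] If $\Omega$ is circularly symmetric, then $\Gamma_\Phi(\Omega)\le\Gamma_\Phi(\Omega^\star)$ for all $\Phi\in\mathcal F$.
\item[(MP)] If $\Omega$ has finite area and $\Phi\in\mathcal F$, then $\Gamma_\Phi(\Omega)\le\Gamma_\Phi(G)$ for some star-shaped, circularly symmetric domain $G$ with $\area G\le\area\Omega$.
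\end{enumerate}
Of these, (P2) implies the other two. The interest of (MP) is that it links inequalities under a bound on the Dirichlet integral, like that of Chang and Marshall \cite{CM85}, with inequalities under a bound on the area of the image, like that of Ess\'en \cite{Es87}. (The best constant in the Chang--Marshall inequality was recently found by Frank and Ivanisvili \cite{FI26}.) As far as we know, all three conjectures have remained open. We prove (P1) in Theorem~\ref{T:Pruss}. We prove (MP) in Theorem~\ref{T:MP}, with a domain $G$ that is independent of $\Phi$ and starlike of order $1/2$. We disprove (P2) in Proposition~\ref{P:counterex}.

Our starting point is an idea from the paper of Mashreghi, Moucha, O'Loughlin, Ransford and Roth on the Schwarz--Jack lemma \cite{MMORR}, which builds on work of Jenkins \cite{Je55}. There, circular symmetry is translated into monotonicity along circles, that is, into a sign condition on the imaginary part of a holomorphic function. This yields conclusions along the radius, with no need for a formula for the conformal map. We carry out the same passage from angular to radial information for harmonic functions on multiply connected domains. It allows us to push the holes of a domain outwards until they disappear, after which conformal mapping methods are available.

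\section{Circularly symmetric domains}\label{S:circsym}

A domain $\Omega$ is \emph{circularly symmetric} if, for each $r>0$, the set of $\theta\in[-\pi,\pi]$ with $re^{i\theta}\in\Omega$ is empty or is an interval centred at $0$. The \emph{Riemann map} of a simply connected domain $G\ne\CC$ is the conformal map $f$ of $\DD$ onto $G$ with $f(0)=0$ and $f'(0)>0$. The words increasing and decreasing are meant in the weak sense. We shall use both directions of the following result, which is \cite[Theorem~3.1 and Lemma~3.4]{MMORR}.

\begin{theorem}\label{T:MMORR}
A simply connected domain $G\ne\CC$ is circularly symmetric if and only if its Riemann map $f$ satisfies $f(\overline z)=\overline{f(z)}$ and $\theta\mapsto|f(re^{i\theta})|$ is decreasing on $[0,\pi]$ for each $r\in(0,1)$. In that case the decrease is strict, unless $f$ is linear.
\end{theorem}

A \emph{hole} of a bounded domain is a bounded component of its complement. Let $\mathcal C_n$ be the class of bounded, circularly symmetric domains having at most $n$ holes, none of which is a single point. These domains are regular for the Dirichlet problem. If $\Omega\in\mathcal C_n$, then each circle $|w|=r$ meets $\CC\setminus\Omega$ in a connected set, which contains $-r$ unless it is empty. Hence each component of $\CC\setminus\Omega$ is symmetric about the real axis, and the ranges of $|w|$ on different components are disjoint closed intervals. No hole meets $[0,\infty)$, because a full circle about $0$ in $\CC\setminus\Omega$ belongs to the unbounded component.

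For such domains, angular monotonicity takes the following form. The proof is a standard reflection argument.

\begin{lemma}\label{L:angular}
Let $\Omega\in\mathcal C_n$, and let $\Phi\in\mathcal F$ or $\Phi=\log$. Let $h$ solve the Dirichlet problem on $\Omega$ with boundary values $\Phi(|w|)$, and set
\begin{equation}\label{E:P}
P(w):=h(w)-\Phi(|w|)\quad(w\in\Omega),\qquad P(w):=0\quad(w\notin\Omega).
\end{equation}
Then $P(\overline w)=P(w)$, and $\theta\mapsto P(re^{i\theta})$ is decreasing on $[0,\pi]$ for each $r>0$.
\end{lemma}

When $\Phi=\log$, the function $P$ is Green's function $g_\Omega$ with pole at $0$.

\begin{proof}
The symmetry is clear, and $P\ge0$ because $\Phi(|w|)$ is subharmonic. Fix $\alpha\in(0,\pi)$, let $\Pi:=\{\alpha<\arg w<\alpha+\pi\}$, and let $w':=e^{2i\alpha}\overline w$ be the reflection of $w$ in $\partial\Pi$. For $w\in\Pi$ we have $|w'|=|w|$ and $\Re w'>\Re w$, so $w\in\Omega\cap\Pi$ implies $w'\in\Omega$. The function $h(w')-h(w)$ is thus harmonic on $\Omega\cap\Pi$ and continuous on its closure. It vanishes at boundary points on $\partial\Pi$, and it equals $P(w')\ge0$ at those on $\partial\Omega$. Hence $P(w')\ge P(w)$ on $\Omega\cap\Pi$, and the same is trivially true on $\Pi\setminus\Omega$. Given $0\le\theta_1<\theta_2\le\pi$, apply this with $\alpha=(\theta_1+\theta_2)/2$ and $w=re^{i\theta_2}$.
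\end{proof}

The main result of this section deduces a radial inequality from angular monotonicity. Subscripts denote derivatives in polar coordinates.

\begin{theorem}\label{T:radial}
Let $\Omega\in\mathcal C_n$ be bounded by disjoint analytic Jordan curves, and let $K$ be the union of its holes. Let $h$ be harmonic on $\Omega$ and smooth on $\overline\Omega$. Suppose that $h(\overline w)=h(w)$ and that $h_\theta\le0$ on $\Omega^+:=\Omega\cap\{\Im w>0\}$. Then
\[
\int_{\partial K}rh_r\,d\omega_\Omega\le0.
\]
\end{theorem}

\begin{proof}
Each boundary curve is symmetric about the real axis, so meets it at exactly two points. Thus $\Omega^+$ is a Jordan domain with piecewise analytic boundary. Followed in the positive sense from $0$, this boundary consists of a segment of the positive axis, then the upper half of the outer curve of $\Omega$, and then segments of the negative axis alternating with the upper halves of the curves of $\partial K$.

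Put $g:=g_\Omega$, and choose a real function $t$ on $\Omega^+$ so that $-g+it$ is holomorphic. It is smooth up to the boundary, except at $0$. By the symmetry of $g$, we have $dt=0$ along the real segments. Along the arcs of $\partial\Omega$ we have $dg=0$ and $dt=2\pi\,d\omega_\Omega$, which has positive density. In view of the order of the arcs, there is a number $t_1$ such that $t\le t_1$ on the outer arc, while $t>t_1$ on the arcs of $\partial K$, except at one endpoint.

The function $H:=rh_r-ih_\theta=2w\,\partial h/\partial w$ is holomorphic on $\Omega$, and $H(0)=0$. Therefore the form
\[
\sigma:=\Im\bigl(H\,d(-g+it)\bigr)=rh_r\,dt+h_\theta\,dg
\]
is closed. It vanishes along the real segments, where $dt=0$ and $h_\theta=0$. Let $\chi:\mathbb R\to[0,1]$ be smooth and increasing, with $\chi=0$ on $(-\infty,t_1]$. Then
\[
d\bigl(\chi(t)\sigma\bigr)=\chi'(t)h_\theta\,dt\wedge dg=\chi'(t)h_\theta|\nabla g|^2\,dx\wedge dy,
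\]
and the coefficient on the right is non-positive. Apply Stokes' theorem on $\Omega^+$ with a small half-disk about $0$ removed. The contribution of the semicircle tends to $0$ with its radius, since $H=O(|w|)$ and $|\nabla g|=O(1/|w|)$. We obtain
\[
\int_{\partial K\cap\{\Im w>0\}}\chi(t)\,rh_r\,d\omega_\Omega\le0.
\]
Now let $\chi$ tend pointwise to the indicator function of $(t_1,\infty)$. The lower half of $\partial K$ makes the same contribution as the upper half.
\end{proof}

\section{A shove lemma}\label{S:shove}

Let us write $\Omega\preceq\Omega'$ if $\Gamma_\Phi(\Omega)\le\Gamma_\Phi(\Omega')$ for all $\Phi\in\mathcal F$. We denote by $\Omega^\circledast$ the \emph{circular symmetrization} of $\Omega$. It contains $0$ and those circles about $0$ that lie in $\Omega$. It meets every other circle about $0$ in an open arc centred on the positive axis, of the same length as the intersection of that circle with $\Omega$. Our goal in this section is the following reduction to simply connected domains.

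\begin{theorem}\label{T:noholes}
Let $\Omega$ be a domain of finite area. Then there is a simply connected, circularly symmetric domain $G$ such that
\[
\Omega\preceq G,\qquad \area G\le\area\Omega,\qquad G^\star\subset(\Omega^\circledast)^\star.
\]
\end{theorem}

We first record some standard facts. The quantity $\Gamma_\Phi(\Omega)$ increases with $\Omega$, and by Harnack's theorem it is continuous along increasing unions. For bounded $\Omega$ it equals $\int\Phi(|w|)\,d\omega_\Omega$. Put $L_\rho(r):=\log^+(r/\rho)$. Every $\Phi\in\mathcal F$ has the form $\Phi(0)+\int L_\rho\,d\mu(\rho)$ for a positive measure $\mu$ on $(0,\infty)$, and then $\Gamma_\Phi=\Phi(0)+\int\Gamma_{L_\rho}\,d\mu(\rho)$. So the relation $\preceq$ need only be tested on the functions $L_\rho$. Let $m$ be normalized arc length on $\TT$. If $G$ is simply connected and has finite area, then its Riemann map $f$ belongs to $H^2$, and
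\begin{equation}\label{E:mean}
\Gamma_\Phi(G)=\int_\TT\Phi(|f|)\,dm\qquad(\Phi\in\mathcal F).
\end{equation}
Indeed, for the Lipschitz functions $L_\rho$ this follows on exhausting $G$ by the domains $f(r\DD)$, and the general case follows by integration.

We also need Hadamard's variational formula (see \cite[Chapter~5]{HP18}). Suppose that $\Phi\in\mathcal F$ is smooth and constant near $0$. Let $(\Omega_\tau)$ be a smooth family of bounded domains with smooth boundaries, moving with velocity $X$. Define $h_\tau,P_\tau$ for $\Omega_\tau$ as in \eqref{E:P}. Then
\begin{equation}\label{E:Hadamard}
\frac{d}{d\tau}\Gamma_\Phi(\Omega_\tau)=-\int_{\partial\Omega_\tau}X\cdot\nabla P_\tau\,d\omega_{\Omega_\tau},
\end{equation}
the gradient being taken from inside. This expresses the fact that $\partial h_\tau/\partial\tau$ is harmonic with boundary values $-X\cdot\nabla P_\tau$.

The heart of the proof of Theorem~\ref{T:noholes} is the following shove lemma.

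\begin{lemma}\label{L:shove}
Let $n\ge1$, and let $\Omega\in\mathcal C_n$ be bounded by disjoint analytic Jordan curves. Then there exists $\Omega'\in\mathcal C_{n-1}$ with $\Omega\preceq\Omega'$, $\area\Omega'\le\area\Omega$ and $(\Omega')^\star=\Omega^\star$.
\end{lemma}

\begin{proof}
We may suppose that the union $K$ of the holes is non-empty. Put $B:=\Omega\cup K$, $a:=\max_K|w|$ and $b:=\dist(0,\partial B)$. By the remarks preceding Lemma~\ref{L:angular}, we have $a<b$, $-a\in K$ and $-b\notin B$. Define
\[
\Omega_\tau:=B\setminus e^\tau K\qquad\bigl(0\le\tau\le T:=\log(b/a)\bigr).
\]
The complement of $\Omega_\tau$ meets each circle about $0$, if at all, in an arc centred on the negative axis or in the whole circle. Also $\Omega_\tau$ contains the segment $B\cap[0,\infty)$. So $\Omega_\tau$ is a circularly symmetric domain. Dilation increases the area of $K$ and preserves its logarithmic length on each ray. As $e^\tau K\subset b\overline\DD$, it follows that $\area\Omega_\tau\le\area\Omega$ and $\Omega_\tau^\star=\Omega^\star$. At time $T$, the outermost hole joins the unbounded component at $-b$, so $\Omega_T\in\mathcal C_{n-1}$. We take $\Omega':=\Omega_T$.

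It remains to prove that $\Gamma_\Phi(\Omega)\le\Gamma_\Phi(\Omega_T)$. We may assume that $\Phi$ is smooth and constant near $0$, since each $L_\rho$ is a uniform limit of such members of $\mathcal F$. For $\tau<T$, the domain $\Omega_\tau$ is bounded by disjoint analytic curves, and \eqref{E:Hadamard} gives
\[
\frac{d}{d\tau}\Gamma_\Phi(\Omega_\tau)
=\int_{\partial(e^\tau K)}\bigl(r\Phi'(r)-r(h_\tau)_r\bigr)\,d\omega_{\Omega_\tau}.
\]
By Lemma~\ref{L:angular}, the function $h_\tau$ satisfies the hypotheses of Theorem~\ref{T:radial}. Since also $\Phi'\ge0$, the derivative is non-negative. Thus $\Gamma_\Phi(\Omega)\le\Gamma_\Phi(\Omega_\tau)$ for all $\tau<T$.

Finally we let $\tau\to T$. The function $\Phi(|w|)+P_\tau(w)$ is continuous and subharmonic on $\CC$, so
\begin{equation}\label{E:limit}
\Gamma_\Phi(\Omega_\tau)\le\Gamma_\Phi(\Omega_T)+\max_{\partial\Omega_T}P_\tau.
\end{equation}
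The components of $\CC\setminus\Omega_\tau$ have diameter at least some $d>0$ independent of $\tau$. Let $w\in\Omega_\tau$ be at distance $\delta$ from $\partial\Omega_\tau$, and let $\delta<\eta<d/2$. By Beurling's projection theorem \cite[Chapter~III]{GM05}, the harmonic measure at $w$ of $\{\xi\in\partial\Omega_\tau:|\xi-w|>\eta\}$ is at most an absolute constant times $\sqrt{\delta/\eta}$. Hence $P_\tau(w)\to0$ as $\delta\to0$, uniformly in $\tau$. Each point of $\partial\Omega_T$ is within distance $b-ae^\tau$ of $\CC\setminus\Omega_\tau$. Therefore the last term in \eqref{E:limit} tends to $0$ as $\tau\to T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:noholes}]
Let $\mathcal A$ be the class of circularly symmetric domains $V$ with $\area V\le\area\Omega$ and $V^\star\subset(\Omega^\circledast)^\star$. Call a domain $V$ \emph{good} if $V\preceq G$ for some simply connected $G\in\mathcal A$. We have to show that $\Omega$ is good.

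We first show that the union $V$ of an increasing sequence of good domains $V_j$ is good. Let $V_j\preceq G_j$, where $G_j\in\mathcal A$ is simply connected with Riemann map $f_j$. The Dirichlet integrals of the $f_j$ are bounded, so, after passing to a subsequence, $f_j\to f$ in $H^2$. By \eqref{E:mean},
\[
\Gamma_{L_\rho}(V)=\lim_j\Gamma_{L_\rho}(V_j)\le\int_\TT L_\rho(|f|)\,dm\qquad(\rho>0).
\]
The left-hand side is positive for small $\rho$, so $f\not\equiv0$. By Hurwitz's theorem, $f$ is the Riemann map of a domain $G$, and $V\preceq G$. The condition in Theorem~\ref{T:MMORR} passes to the limit, so $G$ is circularly symmetric. Each point of $G$ lies in $G_j$ for all large $j$. Fatou's lemma then gives $\area G\le\liminf\area G_j$ and $R_G\le\liminf R_{G_j}$, so $G\in\mathcal A$.

Next we show, by induction on $n$, that every $V\in\mathcal A\cap\mathcal C_n$ is good. For $n=0$, take $G=V$. Let $n\ge1$. If $\epsilon>0$ is not a critical value of $g_V$, then $V_\epsilon:=\{g_V>\epsilon\}$ is a domain bounded by disjoint analytic Jordan curves. It is circularly symmetric by Lemma~\ref{L:angular}. By the maximum principle, each of its holes contains a hole of $V$. Thus $V_\epsilon\in\mathcal A\cap\mathcal C_n$. Lemma~\ref{L:shove} and the inductive hypothesis show that $V_\epsilon$ is good. Letting $\epsilon\to0$, we see that $V$ is good.

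Now exhaust $\Omega$ by an increasing sequence of bounded domains $\Omega_j$ with smooth boundaries. The set $\{|w|:w\notin\Omega_j\}$ is a finite union of non-degenerate closed intervals. Hence $\Omega_j^\circledast\in\mathcal A\cap\mathcal C_n$ for some $n$, and so $\Omega_j^\circledast$ is good. By a theorem of Baernstein \cite[Theorem~5]{Ba74}, circular symmetrization does not decrease the mean of Green's function over any circle about $0$. For a bounded regular domain $V$, averaging the identity $g_V(w)=\int\log|w-\xi|\,d\omega_V(\xi)-\log|w|$ shows that the mean of $g_V$ over $|w|=\rho$ is $\Gamma_{L_\rho}(V)$. Hence $\Omega_j\preceq\Omega_j^\circledast$. So each $\Omega_j$ is good, and therefore $\Omega$ is good too.
\end{proof}

\section{Application to harmonic measure}\label{S:hm}

We can now prove (P1).

\begin{theorem}\label{T:Pruss}
If $\Omega$ is a circularly symmetric subdomain of $\DD$, then
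\[
\omega_\Omega(\TT)\le\omega_{\Omega^\star}(\TT).
\]
\end{theorem}

The theorems of Beurling and Pruss quoted in the introduction are the cases where $\DD\setminus\Omega$ consists of slits, or of polar rectangles of one angular width. Here the width may vary arbitrarily with the radius.

The plan is to express the harmonic measure in terms of two quantities that both behave well under rearrangement. Let us say that $V\subset\DD$ is a \emph{window domain} if it is a circularly symmetric Jordan domain and $\partial V\cap\TT=\{e^{i\theta}:|\theta|\le\theta_0\}$ for some $\theta_0\in(0,\pi)$. Let $\ell$ be so large that $e^{-\ell}\overline\DD\subset V$, and put $Q_\ell:=(-\ell,0)\times(0,\pi)$. A continuous function $v:\overline{Q_\ell}\to[0,\pi]$ in $W^{1,2}(Q_\ell)$ is \emph{admissible} for $V$ if
\[
v(s,0)=0,\quad v(s,\pi)=\pi,\quad\text{and}\quad v(s,\theta)=\pi\ \text{ whenever }e^{s+i\theta}\in\DD\setminus V.
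\]
Let $M_\ell(V)$ be the infimum of $\iint_{Q_\ell}|\nabla v|^2$ over all admissible $v$. The next lemma is a form of the classical relation between reduced extremal distance and capacity (see \cite[Chapter~V]{GM05}).

\begin{lemma}\label{L:window}
If $V$ is a window domain with Riemann map $f$, then
\[
\sin^2\Bigl(\frac{\pi}{2}\,\omega_V(\TT)\Bigr)=f'(0)\lim_{\ell\to\infty}\exp\Bigl(\ell-\frac{M_\ell(V)}{\pi}\Bigr).
\]
\end{lemma}

\begin{proof}
The map $f$ extends to a homeomorphism of $\overline\DD$ onto $\overline V$. It takes the arc $I:=\{e^{it}:|t|\le\pi\omega_V(\TT)\}$ onto $\partial V\cap\TT$. Put $\lambda:=\sin^2(\pi\omega_V(\TT)/2)$, and define $\psi:\DD\to\DD$ by
\[
\frac{\psi(z)}{(1-\psi(z))^2}=\frac{\lambda z}{(1-z)^2}.
\]
Then $\psi$ maps $\DD$ conformally onto $\DD$ with a radial slit ending at $-1$, and $\psi'(0)=\lambda$. At $z=e^{it}$ the right-hand side equals $-\lambda/(4\sin^2(t/2))$, so $\psi$ takes $I$ onto $\TT$ and the rest of $\TT$ to the slit.

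It follows that $\varphi:=\psi\circ f^{-1}$ maps $V^+$ conformally onto the upper half of $\DD$, and extends to a homeomorphism of the closures. It takes $[0,1]$ to $[0,1]$, the upper half of $\partial V\cap\TT$ to the semicircle, and the rest of $\partial V^+$ to $[-1,0]$. Put $c:=\varphi'(0)=\lambda/f'(0)$. The image of $V^+\cap\{|w|>e^{-\ell}\}$ under $\log\varphi$ lies between the two rectangles
\[
(-\ell+\log c\pm\epsilon_\ell,\,0)\times(0,\pi),
\]
for some numbers $\epsilon_\ell\to0$.

The function $\arg\varphi(e^{s+i\theta})$, extended by the value $\pi$, is admissible. Its Dirichlet integral is at most the area of the larger rectangle. Conversely, any admissible function, transplanted by $\log\varphi$, goes from $0$ to $\pi$ along each vertical segment of the smaller rectangle. By conformal invariance and the Cauchy--Schwarz inequality, its Dirichlet integral is at least the area of that rectangle. Thus $M_\ell(V)=\pi(\ell-\log c)+o(1)$, as required.
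\end{proof}

\begin{lemma}\label{L:windowshove}
If $V$ and $V^\star$ are window domains, then $\omega_V(\TT)\le\omega_{V^\star}(\TT)$.
\end{lemma}

\begin{proof}
Marcus \cite{Ma64} proved that radial rearrangement does not decrease the conformal radius $f'(0)$. By Lemma~\ref{L:window}, it is therefore enough to show that $M_\ell(V^\star)\le M_\ell(V)$.

Let $v$ be admissible for $V$. For each $\theta$, let $v^\#(\cdot,\theta)$ be the increasing rearrangement of $v(\cdot,\theta)$ on $[-\ell,0]$. Monotone rearrangement in one variable on a rectangle preserves continuity and membership of $W^{1,2}$, and does not increase the Dirichlet integral (see \cite{BL04}). The set where $v(\cdot,\theta)=\pi$ has measure at least $-\log R_V(\theta)$. Hence $v^\#(s,\theta)=\pi$ whenever $\log R_V(\theta)\le s<0$. So $v^\#$ is admissible for $V^\star$, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Pruss}]
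For a subdomain $V$ of $\DD$, the number $\omega_V(\TT)$ is the probability that Brownian motion from $0$ reaches $\TT$ no later than it leaves $V$. In particular it increases with $V$.

Let $G$ be given by Theorem~\ref{T:noholes}. Then $G^\star\subset\Omega^\star$. Also $G\subset\DD$, because $\sup_G|w|=R_G(0)\le1$. Applying $\Omega\preceq G$ with $\Phi(r)=r^n$ and letting $n\to\infty$, we get $\omega_\Omega(\TT)\le\omega_G(\TT)$. It thus suffices to prove that $\omega_G(\TT)\le\omega_{G^\star}(\TT)$.

We may suppose that $\omega_G(\TT)>0$ and $G\ne\DD$. Then the Riemann map $f$ of $G$ is not linear. Fix $\rho$ with $\dist(0,\partial G)<\rho<1$. For $r$ close to $1$ we have $|f(-r)|<\rho<f(r)$. By the strict monotonicity in Theorem~\ref{T:MMORR}, the curve $f(r\TT)$ crosses $\rho\TT$ at exactly two points. So
\[
V:=\DD\cap\rho^{-1}f(r\DD)
\]
is a window domain. Each ray from $0$ meets the analytic Jordan curve $f(r\TT)$ in a finite set, so $R_V$ is continuous, by dominated convergence. Moreover $R_V$ is even, decreasing on $[0,\pi]$, equal to $1$ near $0$, and less than $1$ at $\pi$. Thus $V^\star$ is also a window domain. Using Lemma~\ref{L:windowshove} for the middle inequality, we obtain
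\[
m\{\zeta\in\TT:|f(r\zeta)|\ge\rho\}\le\omega_V(\TT)\le\omega_{V^\star}(\TT)\le\omega_{\DD\cap\rho^{-1}G^\star}(\TT).
\]
As $r\to1$, the lower limit of the left-hand side is at least $m\{|f|=1\}=\omega_G(\TT)$. The right-hand side is the probability that Brownian motion reaches $\rho\TT$ no later than it leaves $G^\star$. By continuity of the paths, this decreases to $\omega_{G^\star}(\TT)$ as $\rho\to1$.
\end{proof}

\section{Application to harmonic majorants}\label{S:MP}

The following theorem contains (MP).

\begin{theorem}\label{T:MP}
Let $\Omega$ be a domain of finite area. Then there is a star-shaped, circularly symmetric domain $G$ with $\area G\le\area\Omega$ such that
\[
\Gamma_\Phi(\Omega)\le\Gamma_\Phi(G)\quad\text{for all }\Phi\in\mathcal F.
\]
Moreover, $G$ can be chosen so that its Riemann map $F$ is starlike of order $1/2$, that is,
\begin{equation}\label{E:half}
\Re\frac{zF'(z)}{F(z)}>\frac12\qquad(z\in\DD).
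\end{equation}
\end{theorem}

As Proposition~\ref{P:counterex} will show, radial rearrangement cannot be used to make the domain star-shaped. We solve an obstacle problem for the boundary modulus instead.

Write $\mathcal D(f):=\pi^{-1}\iint_\DD|f'|^2$, and for real functions $u,v$ on $\TT$ put
\[
\mathcal E(u,v):=\int_\TT\int_\TT\frac{(u(\zeta)-u(\xi))(v(\zeta)-v(\xi))}{|\zeta-\xi|^2}\,dm(\zeta)\,dm(\xi).
\]
If $u,v\in L^2$ and $\mathcal E(u,u)$, $\mathcal E(v,v)$ are finite, then $\mathcal E(u,v)=\sum|n|\widehat u(n)\overline{\widehat v(n)}$, by Douglas' formula. Let $\mathcal U$ be the set of positive functions $U$ on $\TT$ such that $U$ and $\log U$ are integrable. For $U\in\mathcal U$, let $F_U(z):=zk(z)$, where $k$ is the outer function with $|k|^2=U$ on $\TT$ and $k(0)>0$. Since $\mathcal D(zk)=\|k\|_{H^2}^2+\mathcal D(k)$, Carleson's formula \cite{Ca60} for the Dirichlet integral reads
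\begin{equation}\label{E:Carleson}
\mathcal D(F_U)=J(U):=\int_\TT U\,dm+\frac12\,\mathcal E(U,\log U).
\end{equation}
The full formula has additional positive terms coming from the inner factor. So, if $f(0)=0$ and $0<\mathcal D(f)<\infty$, then $J(|f|^2)\le\mathcal D(f)$, with equality only if $f(z)/z$ is outer.

\begin{lemma}\label{L:starlike}
Let $U\in\mathcal U$ with $J(U)<\infty$. Suppose that $J(U)\le J(U')$ for all $U'\in\mathcal U$ with $U'\ge U$. Then $F_U$ satisfies \eqref{E:half}.
\end{lemma}

\begin{proof}
The function $q(a,b):=(a-b)\log(a/b)$ is convex and homogeneous of degree one on $(0,\infty)^2$, hence subadditive. For $x,y\ge0$, the inequality $1-1/t\le\log t$ gives
\begin{equation}\label{E:q}
\begin{aligned}
x\frac{\partial q}{\partial a}+y\frac{\partial q}{\partial b}
&=(x-y)\log\frac ab+x\Bigl(1-\frac ba\Bigr)+y\Bigl(1-\frac ab\Bigr)\\
&\le2(x-y)\log\frac ab.
\end{aligned}
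\end{equation}

Fix $z=re^{i\alpha}\in\DD$, and let $\eta(\zeta):=(1-|z|^2)/|\zeta-z|^2$. For $\epsilon>0$ put $U_\epsilon:=U+\epsilon\eta$. By subadditivity, $J(U_\epsilon)<\infty$. As $U_\epsilon$ is bounded away from $0$ and $\log^2(a/b)\le q(a,b)/\min(a,b)$, we also have $\log U_\epsilon\in L^2$ and $\mathcal E(\log U_\epsilon,\log U_\epsilon)<\infty$. We now use the convexity of $q$, together with \eqref{E:q} at the point $(a,b)=(U_\epsilon(\zeta),U_\epsilon(\xi))$, and integrate. The result is
\[
0\le\frac{J(U_\epsilon)-J(U)}{\epsilon}\le1+\mathcal E(\eta,\log U_\epsilon)
=1+\sum_{n\in\mathbb Z}|n|r^{|n|}e^{in\alpha}\,\widehat{\log U_\epsilon}(n).
\]
As $\epsilon\to0$, we have $\log U_\epsilon\to\log U$ in $L^1$. The Poisson integral of $\log U$ is $2\log|k|$, so the sum tends to $2\Re(zk'(z)/k(z))$. Hence
\[
\Re\frac{zF_U'(z)}{F_U(z)}=1+\Re\frac{zk'(z)}{k(z)}\ge\frac12.
\]
The left-hand side is harmonic and equals $1$ at $0$, so the inequality is strict.
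\end{proof}

The inequality \eqref{E:q} is a two-point version of the convexity inequality of C\'ordoba and C\'ordoba for the fractional Laplacian \cite{CC03}.

\begin{lemma}\label{L:symm}
If $U\in\mathcal U$, and $U^\#$ is its symmetric decreasing rearrangement on $\TT$, then $J(U^\#)\le J(U)$.
\end{lemma}

\begin{proof}
For $a>b$, we have $q(a,b)=\iint_{b\le x<y<a}(1/x+1/y)\,dx\,dy$. Therefore
\[
\frac12\,\mathcal E(U,\log U)=\iint_{0<x<y}\Bigl(\frac1x+\frac1y\Bigr)
\Bigl(\int_{\{U>y\}}\int_{\{U\le x\}}\frac{dm(\zeta)\,dm(\xi)}{|\zeta-\xi|^2}\Bigr)dx\,dy.
\]
Among pairs of sets of given measures, the inner double integral is least for arcs centred at antipodal points. This is the rearrangement inequality of Baernstein and Taylor \cite{BT76} on the circle, applied to the kernels $\min(N,|\zeta-\xi|^{-2})$ and to one set and the complement of the other. The lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:MP}]
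By Theorem~\ref{T:noholes}, we may assume that $\Omega$ is simply connected and circularly symmetric. Let $f$ be its Riemann map, and let $U_0:=|f|^2$ on $\TT$. Then $U_0\in\mathcal U$ and $J(U_0)\le\mathcal D(f)$. By Theorem~\ref{T:MMORR}, $U_0$ agrees almost everywhere with a symmetric decreasing function.

We minimize $J(U)$ over all $U\in\mathcal U$ with $U\ge U_0$. The constraint is preserved by $U\mapsto U^\#$. So, by Lemma~\ref{L:symm}, there is a minimizing sequence of symmetric decreasing functions. It is bounded in $L^1$, hence locally bounded on $\TT\setminus\{1\}$. By Helly's theorem, a subsequence converges almost everywhere to a symmetric decreasing function $U\ge U_0$. By Fatou's lemma, $U$ belongs to $\mathcal U$ and is a minimizer.

Lemma~\ref{L:starlike} shows that $F:=F_U$ satisfies \eqref{E:half}. In particular, $F$ is the Riemann map of a star-shaped domain $G$. On each circle $|z|=r$, the function $\log|F(z)/z|$ is a convolution of two symmetric decreasing functions, and so is symmetric decreasing. Also $F(\overline z)=\overline{F(z)}$. By Theorem~\ref{T:MMORR}, $G$ is circularly symmetric. By \eqref{E:Carleson},
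\[
\area G=\pi J(U)\le\pi J(U_0)\le\pi\mathcal D(f)=\area\Omega.
\]
Finally, $|F|\ge|f|$ almost everywhere on $\TT$, so $\Omega\preceq G$ by \eqref{E:mean}.
\end{proof}

Here are the consequences for the extremal problems studied in \cite{MP96}. Let $\mathfrak B$ be the set of holomorphic $f$ on $\DD$ with $f(0)=0$ and $\mathcal D(f)\le1$, and put $\Lambda_\Phi(f):=\int_\TT\Phi(|f|)\,dm$.

\begin{corollary}\label{C:extremal}
\begin{enumerate}[\normalfont(i)]
\item For each $\Phi\in\mathcal F$, the supremum of $\Gamma_\Phi(\Omega)$ over all domains of area at most $\pi$ equals the supremum of $\Lambda_\Phi$ over $\mathfrak B$.
\item Let $\Phi:[0,\infty)\to[0,\infty)$ be any strictly increasing function. If $\Lambda_\Phi$ attains a finite maximum over $\mathfrak B$ at $F$, then $F$ is univalent and satisfies \eqref{E:half}.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) One inequality follows from Theorem~\ref{T:MP} and \eqref{E:mean}. For the other, let $f\in\mathfrak B$ be non-constant. Then $\area f(\DD)\le\pi$. Composing a harmonic majorant with $f$ and using Fatou's lemma, we get $\Lambda_\Phi(f)\le\Gamma_\Phi(f(\DD))$.

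(ii) Clearly $F\not\equiv0$. If $U\in\mathcal U$ satisfied $U\ge|F|^2$ and $J(U)<1$, then $F_U/\sqrt{J(U)}$ would be a member of $\mathfrak B$ giving a larger value of $\Lambda_\Phi$. So $J(U)\ge1\ge\mathcal D(F)\ge J(|F|^2)$ whenever $U\ge|F|^2$. The choice $U=|F|^2$ shows that $F(z)/z$ is outer, and Lemma~\ref{L:starlike} applies.
\end{proof}

\section{A counterexample}\label{S:counterex}

Although both of its consequences are true, (P2) itself is false.

\begin{proposition}\label{P:counterex}
There exist a smooth $\Phi\in\mathcal F$ and a circularly symmetric Jordan domain $\Omega$ with smooth boundary such that $\Gamma_\Phi(\Omega)>\Gamma_\Phi(\Omega^\star)$.
\end{proposition}

\begin{proof}
The \emph{profile} of a circularly symmetric domain is the function of $s$ giving half the angular measure of its intersection with $|w|=e^s$. Fix a bounded, star-shaped, circularly symmetric domain $\Omega_0$ with smooth boundary, whose profile $\Theta$ is smooth on $[-3,1]$ and satisfies
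\[
\pi/2<\Theta<\pi\ \text{ on }[-3,-2),\qquad\Theta=\pi/2\ \text{ on }[-2,1].
\]
Let $\beta:\mathbb R\to[0,1]$ be smooth, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. For $0<\delta<1/4$ and small $\epsilon>0$, let $\Omega_\epsilon$ and $V_\epsilon$ be the perturbations of $\Omega_0$ with respective profiles
\[
\Theta(s)+\epsilon\beta\Bigl(\frac s\delta\Bigr)\qquad\text{and}\qquad\Theta(s)+\epsilon\beta\Bigl(\frac{s+2}{4\delta}\Bigr).
\]

We claim that $\Omega_\epsilon^\star\subset V_\epsilon$ if $\epsilon<\Theta(-2-2\delta)-\pi/2$. Indeed, $\Omega_\epsilon$ differs from $\Omega_0=\Omega_0^\star$ only on rays with $\pi/2\le|\theta|<\pi/2+\epsilon$, and on each of these by a set of logarithmic length at most $2\delta$. For such $\theta$, we have $-2-2\delta\le\log R_{\Omega_0}(\theta)\le-2$. So every point $e^{s+i\theta}$ of $\Omega_\epsilon^\star\setminus\Omega_0$ satisfies $|s+2|\le2\delta$ and $|\theta|<\pi/2+\epsilon$. It therefore lies in $V_\epsilon$.

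It now suffices to arrange that $\Gamma_\Phi(\Omega_\epsilon)>\Gamma_\Phi(V_\epsilon)$. Let $\Phi\in\mathcal F$ be smooth and constant near $0$, and define $P$ for $\Omega_0$ by \eqref{E:P}. For $s\in(-3,1)$, let $\kappa(s)$ be the value of $-2P_\theta$ at $e^{s+i\Theta(s)}$, multiplied by the density of $\omega_{\Omega_0}$ with respect to $ds$ on the upper boundary arc. This density is positive and independent of $\Phi$, and $\kappa$ is continuous. By \eqref{E:Hadamard},
\[
\frac{d}{d\epsilon}\Bigl(\Gamma_\Phi(\Omega_\epsilon)-\Gamma_\Phi(V_\epsilon)\Bigr)\Big|_{\epsilon=0}
=\delta\int_{-1}^1\bigl(\kappa(\delta x)-4\kappa(-2+4\delta x)\bigr)\beta(x)\,dx.
\]
If $\kappa(0)>4\kappa(-2)$, then this is positive for small $\delta$, and we may take $\Omega:=\Omega_\epsilon$ for small $\epsilon$.

It remains to choose $\Phi$ so that $|\nabla P(i)|$ is large compared with $|\nabla P(ie^{-2})|$. For small $\nu>0$, let $\Phi(e^s):=\phi(s)$, where $\phi$ is smooth and vanishes near $-\infty$, and where $\phi''$ takes values in $[0,1/\nu]$, is supported in $[-2\nu,2\nu]$, and equals $1/\nu$ on $[-\nu,\nu]$. Since $P$ is the Green potential of the Laplacian of $\Phi(|w|)$, we have
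\[
|\nabla P(\xi)|=\iint_{e^{s+i\theta}\in\Omega_0}p(e^{s+i\theta},\xi)\,\phi''(s)\,ds\,d\theta\qquad(\xi\in\partial\Omega_0),
\]
where $p$ is the Poisson kernel of $\Omega_0$. As the boundary is smooth, $p(w,\xi)$ is comparable to $\dist(w,\partial\Omega_0)/|w-\xi|^2$. For $\xi=ie^{-2}$, the integral therefore stays bounded as $\nu\to0$. For $\xi=i$, there are constants $c,x_0>0$, independent of $\nu$, such that
\[
p(e^{s+i(\pi/2-x)},i)\ge c/x\qquad(|s|\le\nu\le x\le x_0).
\]
Hence $|\nabla P(i)|\ge2c\log(x_0/\nu)$, which tends to infinity as $\nu\to0$. So $\kappa(0)>4\kappa(-2)$ once $\nu$ is small enough.
\end{proof}

\section{Concluding remarks}

The Schwarz--Jack lemma of \cite{MMORR} is not itself invoked above. What we have taken from that paper is its characterization of circular symmetry, and the strategy of deriving radial inequalities from angular monotonicity. In Theorem~\ref{T:radial}, the function $2w\,\partial h/\partial w$ plays the part that $zf'/f$ plays there.

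Two questions are left unanswered. The function $\Phi$ in Proposition~\ref{P:counterex} has its Laplacian concentrated near one circle, and we do not know whether the inequality in (P2) holds for the powers $\Phi(r)=r^p$. Theorem~\ref{T:Pruss} corresponds to the limit $p\to\infty$. Nor do we know whether the order of starlikeness in Theorem~\ref{T:MP} can be raised above $1/2$.

\end{document}
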